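\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\def\vol{\operatorname{vol}}
\def\tr{\operatorname{tr}}
\def\R{\mathbb R}
\def\ball{\mathbb B_n}
\def\SL{\operatorname{SL}_n(\R)}
\def\tI{\tilde I_p}
\def\cV{\mathcal V}
\def\cD{\mathcal D_p}
\def\cE{\mathcal E_p}
\def\cS{\mathcal S_{n,p}}

\title[The dual Busemann random simplex inequality]{Moments of Random Determinants and the Dual Busemann Random Simplex Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A22, 52A40; Secondary 46E35}

\begin{document}

\begin{abstract}
We prove that for $2\le p\le 4$, in every dimension, the uniform measure minimizes the $p$-th moment of the random determinant among isotropic measures on the sphere. For these exponents this gives the diagonal case of Haddad's dual random simplex inequality, an $L_p$ extension of the Petty conjecture. By a different method we prove that inequality for $1<p\le2$ and arbitrary bodies in dimensions two and three. As a consequence, the sharp determinantal Sobolev inequality conjectured by Haddad holds in the whole range $1<p<n$ when $n\le3$. We also show that his conjectured comparison with the affine Sobolev energy fails for every $p>2$ and $n\ge2$, and holds for $1\le p\le 2$ when $n\le 3$.
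\end{abstract}

\maketitle

\section{Introduction}

Throughout, convex bodies in $\R^n$ contain the origin in their interior, and $D_n(x_1,\ldots,x_n)=|\det(x_1,\ldots,x_n)|$. The random simplex inequality of Busemann \cite{Bus}, in the general form of \cite{BMMP}, says that for $p\ge1$
\begin{equation}\label{rsi}
I_p(L_1,\ldots,L_n):=\int_{L_1}\!\cdots\int_{L_n}D_n^p\,dx_1\cdots dx_n\ \ge\ b_{n,p}\prod_{i=1}^n\vol(L_i)^{\frac{n+p}n},
\end{equation}
with equality exactly for homothetic origin-symmetric ellipsoids.

Haddad \cite{Had} proposed a dual theory in which random points are replaced by random normal vectors. For convex bodies with $L_p$ surface area measures $S_{p,L_i}$, and for functions $l_i$, he defined
\begin{align*}
\tI(L_1,\ldots,L_n)&=\int_{S^{n-1}}\!\!\cdots\int_{S^{n-1}}D_n^p\,dS_{p,L_1}\cdots dS_{p,L_n},\\
\tI(l_1,\ldots,l_n)&=\int_{\R^n}\!\!\cdots\int_{\R^n}D_n(\nabla l_1(x_1),\ldots,\nabla l_n(x_n))^p\,dx_1\cdots dx_n .
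\end{align*}
Let $\sigma$ be the uniform probability measure on $S^{n-1}$, let $\omega_n$ be the volume of the unit ball $\ball$, and put $\alpha_{n,p}=\int D_n^p\,d\sigma^{\otimes n}$. Problem~1 of \cite{Had} asks whether, for $1\le p<n$,
\begin{equation}\label{dual}
\tI(L_1,\ldots,L_n)\ge n^n\omega_n^p\,\alpha_{n,p}\prod_{i=1}^n\vol(L_i)^{\frac{n-p}n}.
\end{equation}
It is shown there that this is equivalent to a sharp lower bound for the volume of a convex body $\tilde N_p(L_1,\ldots,L_{n-1})$, and to the Sobolev-type inequality
\begin{equation}\label{sob}
\tI(l_1,\ldots,l_n)\ge \alpha_{n,p}\,\cS^{-np}\prod_{i=1}^n\|l_i\|_{p^*}^p .
\end{equation}
Here $p^*=np/(n-p)$ and $\cS$ is the best constant in $\|f\|_{p^*}\le\cS\|\nabla f\|_p$.

For $p=1$, inequality \eqref{dual} is the conjecture of Petty \cite{Pet} on the volume of the projection body. It was proved in 2026, by Chen, Feng, Li, Xi and Xu \cite{CFLXX} for $n=3$, by Mielke-Sulz \cite{MS} for bodies of revolution, and by OpenAI \cite{OAI} for $n\ge4$. In that case $\tilde I_1$ is a mixed volume of zonoids, and Minkowski's inequality reduces the problem to an estimate for a bilinear form. For $p=2$ it is a mixed discriminant, and \eqref{dual} follows from classical inequalities. For other exponents neither description is available, and we know of no published case of \eqref{dual}.

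Our first result concerns arbitrary measures. A probability measure $\mu$ on $S^{n-1}$ is \emph{isotropic} if $\int x\otimes x\,d\mu=\frac1n I$.

\begin{theorem}\label{thm_moment}
Let $n\ge2$ and $2\le p\le4$. Every even isotropic probability measure $\mu$ on $S^{n-1}$ satisfies
\begin{equation}\label{moment}
\int D_n^p\,d\mu^{\otimes n}\ \ge\ \int D_n^p\,d\sigma^{\otimes n}.
\end{equation}
For $2<p<4$ equality holds only for $\mu=\sigma$. For $p=4$ it holds if and only if $\mu$ and $\sigma$ have the same moments of order four. The inequality fails for every $p\in[1,2)\cup(4,\infty)$.
\end{theorem}

For $p=2$ all isotropic measures give the same value; see \cite{BFG} for this case and for related multivariate energies. For $n=2$ the theorem reduces to the positivity of the kernels $\langle x,y\rangle^{k}$, as in the inequalities of Sidel'nikov and Welch \cite{Sid,Wel}. In higher dimensions we project along one of the random vectors. The projected measure must be brought back to isotropic position, and the main point is that this costs at most two thirds of what the positivity gains.

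It is remarked in \cite{Had} that no relation between \eqref{rsi} and the $L_p$ centroid inequality $\vol(\Gamma_pL)\ge\vol(L)$ of \cite{LYZ00} was apparent unless $p=1$ or $2$. Theorem \ref{thm_moment} provides one.

\begin{corollary}\label{cor_centroid}
For $2\le p\le4$ and every convex body $L\subset\R^n$,
\[I_p(L,\ldots,L)\ge b_{n,p}\vol(L)^n\vol(\Gamma_pL)^p.\]
\end{corollary}

On the dual side we prove the following.

\begin{theorem}\label{thm_dual}
Inequality \eqref{dual} holds in each of these cases:
\begin{itemize}
\item[(a)] $n\in\{2,3\}$, $1<p\le2$, and $L_1,\ldots,L_n$ are arbitrary;
\item[(b)] $n\ge2$, $2\le p\le4$, and $L_1=\cdots=L_n$.
\end{itemize}
In both cases, equality holds if and only if the $L_i$ are homothetic origin-symmetric ellipsoids.
\end{theorem}

Letting $p\to1$ in (a) gives Petty's inequality in $\R^3$. The proof of (a) adapts to $p>1$ the class reduction of Schneider \cite{Sch87} and the estimate by parallel sections of Saroglou \cite{Sar}. Its closest predecessor is \cite{CFLXX}, where Saroglou's estimate is combined with a one-dimensional inequality to treat $p=1$. We do not use the results of \cite{CFLXX} or \cite{OAI}.

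\begin{corollary}\label{cor_sob}
Let $1<p<n$, and let $l_i\in L^{p^*}(\R^n)$ be non-zero functions with $\nabla l_i\in L^p$. Then \eqref{sob} holds if $n\le3$ and $p\le2$, and also if $2\le p\le4$ and $l_1=\cdots=l_n$. Equality holds if and only if
\[l_i(x)=a_i\big(1+|b_iA(x-x_i)|^{\frac p{p-1}}\big)^{1-\frac np}\]
with $a_i\neq0$, $b_i>0$, $x_i\in\R^n$ and a common $A\in\SL$.
\end{corollary}

For a single function, consider the determinantal energy and the affine energy of Lutwak, Yang and Zhang \cite{LYZ02},
\[
\cD(f)=\Big(\frac{\tI(f,\ldots,f)}{\alpha_{n,p}}\Big)^{\frac1{np}},\qquad
\cE(f)=\kappa^{-\frac1p}\Big(\int\|\langle\nabla f,\xi\rangle\|_p^{-n}\,d\sigma(\xi)\Big)^{-\frac1n},
\]
where $\kappa=\int|\xi_1|^p\,d\sigma$. Both equal $\|\nabla f\|_p$ when $f$ is radial. By Corollary \ref{cor_sob}, the sharp inequality $\|f\|_{p^*}\le\cS\cD(f)$ holds for all $1<p<n$ in dimensions two and three. Problem~2 of \cite{Had}, with the constant that gives equality for radial functions, asks whether $\cE\ge\cD$. This would make \eqref{sob} stronger than the affine $L_p$ Sobolev inequality. For $p=1$ it follows from the Blaschke--Santal\'o inequality.

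\begin{theorem}\label{thm_comp}
Let $n\ge2$ and let $f\in W^{1,p}(\R^n)$ be non-zero.
\begin{itemize}
\item[(a)] If $n\le3$ and $1\le p\le2$, then $\cE(f)\ge\cD(f)$.
\item[(b)] If $2\le p\le4$, then $\cD(f)\ge\min_{A\in\SL}\|\nabla(f\circ A)\|_p\ge\cE(f)$.
\end{itemize}
Moreover, for every $p>2$ there is $f\in C_c^\infty(\R^n)$ with $\cD(f)>\cE(f)$.
\end{theorem}

These results do not settle Haddad's problems in full, and the remaining cases are listed in Section \ref{sec_open}. Section \ref{sec_not} collects the background. Theorem \ref{thm_moment} and Corollary \ref{cor_centroid} are proved in Section \ref{sec_iso}, Theorem \ref{thm_dual} in Section \ref{sec_dual}, and the functional statements in Section \ref{sec_fun}.

\section{Notation and Preliminaries}\label{sec_not}

Our general reference is \cite{Sch}. We write $h_K$ for the support function, $S_K$ for the surface area measure and $S_{p,K}=h_K^{1-p}S_K$. Symmetric means origin-symmetric. The $L_p$ Minkowski inequality is
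\begin{equation}\label{mink}
\int h_M^p\,dS_{p,K}\ge n\vol(K)^{\frac{n-p}n}\vol(M)^{\frac pn}.
\end{equation}
For $p>1$, equality holds if and only if $K$ and $M$ are dilates.

Fix $p\ge1$. Unless otherwise stated, a \emph{measure} is a Borel measure on $\R^n\setminus\{0\}$ with finite $p$-th moment that is not concentrated on a proper subspace. We identify two measures if they give the same integral to every even continuous $p$-homogeneous function. Each class contains exactly one even measure on $S^{n-1}$. By the solution of the even $L_p$ Minkowski problem \cite{LYZ04}, every measure is a multiple of $S_{p,K}$ for some symmetric convex body $K$. We write $A\mu$ for the image of $\mu$ under a linear map $A$, and $\mu_f$ for the image of Lebesgue measure under $\nabla f$. With our identification, $S_{p,AK}=|\det A|\,A^{-T}S_{p,K}$.

Define
\begin{gather*}
\Delta(\mu_1,\ldots,\mu_n)=\frac1{\alpha_{n,p}}\int D_n^p\,d\mu_1\cdots d\mu_n,\qquad \Delta(\mu)=\Delta(\mu,\ldots,\mu),\\
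\Lambda(\mu)=\min_{A\in\SL}\int|Ax|^p\,d\mu,\qquad
\cV(\mu)=\inf_M\Big(\frac{\omega_n}{\vol(M)}\Big)^{\frac pn}\int h_M^p\,d\mu,
\end{gather*}
where $M$ runs over symmetric convex bodies. Clearly $\Lambda\ge\cV$. The quantities $\Delta^{1/n}$, $\Lambda$ and $\cV$ are homogeneous of degree one in $\mu$, and are multiplied by $|\det A|^{p/n}$ when $\mu$ is replaced by $A\mu$. They equal $1$ at $\sigma$, and they coincide when $n=1$.

The minimum defining $\Lambda$ is attained because $\int|Ax|^pd\mu\ge c(\mu)\|A\|^p$. At a minimizer, differentiation shows that $\int|y|^{p-2}y\otimes y\,d(A\mu)$ is a multiple of the identity. Thus $A\mu/\Lambda(\mu)$ is identified with an even isotropic probability measure on the sphere. This is the position of Lewis \cite{Lew}.

Inequality \eqref{mink} gives
\begin{equation}\label{Vbody}
\cV(S_{p,L})\ge n\,\omega_n^{\frac pn}\vol(L)^{\frac{n-p}n}.
\end{equation}
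If $L$ is symmetric this is an equality, and for $p>1$ the infimum is then attained exactly at the dilates of $L$. For $1<p<n$, the sharp Sobolev inequality for general norms \cite{CNV} gives
\begin{equation}\label{Vfun}
\cV(\mu_f)\ge\cS^{-p}\|f\|_{p^*}^p.
\end{equation}

Put $d=n-1$. For $u\in S^{n-1}$ let $P_u$ be the orthogonal projection onto $u^\perp$, and let $\gamma=\int|P_uy|^p\,d\sigma(y)$. We have $D_n(y_1,\ldots,y_d,u)=D_d(P_uy_1,\ldots,P_uy_d)$, and $P_u\sigma$ is identified with $\gamma$ times the uniform measure on the unit sphere of $u^\perp$. Hence $\alpha_{n,p}=\gamma^d\alpha_{d,p}$ and
\begin{equation}\label{proj}
\Delta(\mu,\ldots,\mu,\delta_u)=\gamma^{-d}\Delta(P_u\mu),
\end{equation}
where $\delta_u$ is the Dirac mass. Functionals of $P_u\mu$ are always computed in $u^\perp$.

The transform $\mu\mapsto\kappa^{-1}\int|\langle x,\cdot\rangle|^pd\mu(x)$ and the normalized Funk transform act on spherical harmonics of even degree $k$ as multiplication by $\lambda_k$ and $\rho_k$ respectively, where (see \cite{OPR})
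\begin{equation}\label{mult}
\lambda_0=\rho_0=1,\qquad\lambda_{k+2}=\frac{p-k}{p+k+n}\lambda_k,\qquad\rho_{k+2}=-\frac{k+1}{k+n-1}\rho_k .
\end{equation}
Their composition has kernel $\gamma^{-1}(1-\langle x,y\rangle^2)^{p/2}$. So for even measures on the sphere, the form
\begin{equation}\label{twopoint}
\Delta(\mu,\nu,\sigma,\ldots,\sigma)=\gamma^{-1}\iint(1-\langle x,y\rangle^2)^{\frac p2}\,d\mu(x)\,d\nu(y)
\end{equation}
has multipliers $\lambda_k\rho_k$. If $Y$ is a harmonic of even degree $k\ge4$ with $\|Y\|_{L^2(\sigma)}=1$, then $(1+\varepsilon Y)\sigma$ is isotropic for small $\varepsilon$, and
\begin{equation}\label{second}
\Delta((1+\varepsilon Y)\sigma)=1+\tbinom n2\lambda_k\rho_k\,\varepsilon^2+O(\varepsilon^3).
\end{equation}

The next lemma is a direct consequence of the theory of Lorentzian polynomials. For $p\le2$ it reduces \eqref{dual} to the case of equal bodies, a reduction asked for at the end of \cite{Had}.

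\begin{lemma}\label{lem_af}
For $1\le p\le2$ we have
\[\Delta(\mu_1,\mu_2,\mu_3,\ldots,\mu_n)^2\ge\Delta(\mu_1,\mu_1,\mu_3,\ldots,\mu_n)\,\Delta(\mu_2,\mu_2,\mu_3,\ldots,\mu_n),\]
and consequently $\Delta(\mu_1,\ldots,\mu_n)^n\ge\prod_i\Delta(\mu_i)$.
\end{lemma}

\begin{proof}
By approximation we may assume that all the measures are supported in a finite set $\{x_1,\ldots,x_N\}\subset S^{n-1}$. The polynomial
\[\det\Big(\sum_i w_i\,x_i\otimes x_i\Big)=\sum_{|S|=n}D_n(x_S)^2\prod_{i\in S}w_i\]
is stable, hence Lorentzian \cite{BH}. Raising the coefficients of a multi-affine Lorentzian polynomial to a power in $(0,1]$ gives a Lorentzian polynomial \cite{ALOV,BH}. So $\sum_SD_n(x_S)^p\prod_{i\in S}w_i$ is Lorentzian, and its polarization is a multiple of $\Delta$. The polarization of a Lorentzian polynomial satisfies the Aleksandrov--Fenchel inequality on vectors with non-negative entries \cite{BH}. The second inequality follows from the first as for mixed volumes \cite[(7.64)]{Sch}.
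\end{proof}

\section{A Random Simplex Inequality for Isotropic Measures}\label{sec_iso}

Tensors carry the Hilbert--Schmidt norm. For a symmetric $k$-linear form $M$ and $x\in S^{n-1}$, let $M[x]$ be the bilinear form $M(x,\ldots,x,\cdot,\cdot)$ restricted to $x^\perp$.

\begin{lemma}\label{lem_tensor}
If $\mu$ is an isotropic probability measure on $S^{n-1}$ and $k\ge3$, then
\[n\int\|M[x]\|^2\,d\mu(x)\le\binom{k-1}2^{-1}\|M\|^2.\]
\end{lemma}

\begin{proof}
Write the $(k-1)$-linear form $M(x,\cdot,\ldots,\cdot)$ in an orthonormal basis whose first vector is $x$. Its entries with exactly two indices different from $1$ form $\binom{k-1}2$ disjoint copies of $M[x]$. Hence $\binom{k-1}2\|M[x]\|^2\le\|M(x,\cdot,\ldots,\cdot)\|^2$. The right-hand side is a quadratic form in $x$ with trace $\|M\|^2$, so its integral is $\|M\|^2/n$.
\end{proof}

Let $2<p\le4$. Since $0<\frac p2-1\le1$, we can write
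\[(1-s)^{\frac p2-1}=1-\sum_{j\ge1}\beta_js^j,\qquad \beta_j\ge0,\qquad\sum_{j\ge1}\beta_j=1 .\]
All the $\beta_j$ are positive if $p<4$, and $\beta_1=1$ if $p=4$. Integrating,
\[(1-s)^{\frac p2}=1-\frac p2s+\frac p2\sum_{j\ge1}\frac{\beta_j}{j+1}s^{j+1}.\]
Let $\mu$ be an even isotropic probability measure and put $M_k=\int y^{\otimes k}d(\mu-\sigma)(y)$, so that $M_2=0$. Because $\int\langle x,y\rangle^kd\sigma(y)$ is constant on the sphere,
\[\|M_k\|^2=\iint\langle x,y\rangle^k\,d\mu\,d\mu-\iint\langle x,y\rangle^k\,d\sigma\,d\sigma.\]
Therefore
\begin{equation}\label{gain}
G:=\iint(1-\langle x,y\rangle^2)^{\frac p2}\,d\mu\,d\mu-\gamma=\frac p2\sum_{j\ge1}\frac{\beta_j}{j+1}\|M_{2j+2}\|^2\ \ge0 .
\end{equation}

\begin{lemma}\label{lem_step}
With this notation, $\int\Lambda(P_x\mu)\,d\mu(x)\ge\gamma+\frac13G$.
\end{lemma}

\begin{proof}
Consider the operator on $x^\perp$ given by
\[Q_x=\int|P_xy|^{p-2}\,P_xy\otimes P_xy\,d\mu(y).\]
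By \eqref{gain}, $\int\tr Q_x\,d\mu=\gamma+G$. Let $A$ be a linear map of $x^\perp$ with determinant one. Convexity of $s\mapsto s^{p/2}$ gives
\[|AP_xy|^p\ge|P_xy|^p+\tfrac p2|P_xy|^{p-2}\big(|AP_xy|^2-|P_xy|^2\big).\]
We integrate in $y$ and use $\tr(A^TAQ_x)\ge d(\det Q_x)^{1/d}$ to get
\begin{equation}\label{lewisdet}
\Lambda(P_x\mu)\ge\tr Q_x-\tfrac p2\big(\tr Q_x-d(\det Q_x)^{1/d}\big).
\end{equation}

Let $e\in x^\perp$ be a unit vector. For $y\in S^{n-1}$ we have $|P_xy|^{p-2}\ge1-\langle x,y\rangle^2$. Since $\langle x,y\rangle^2+\langle e,y\rangle^2\le1$, we also have $4\langle x,y\rangle^2\langle e,y\rangle^2\le\langle x,y\rangle^2+\langle e,y\rangle^2$. Isotropy now gives $\langle Q_xe,e\rangle\ge\frac1n-\frac1{2n}=\frac1{2n}$.

By the inequality of Cartwright and Field \cite{CF}, for numbers that are at least $a>0$, the arithmetic mean exceeds the geometric mean by at most their variance divided by $2a$. Applied to the eigenvalues of $Q_x$, this yields
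\begin{equation}\label{cf}
\tr Q_x-d(\det Q_x)^{1/d}\le n\,\big\|Q_x-\tfrac\gamma dI\big\|^2 .
\end{equation}
For the measure $\sigma$ the operator $Q_x$ equals $\frac\gamma dI$. Hence $Q_x-\frac\gamma dI=-\sum_j\beta_jM_{2j+2}[x]$. By Jensen's inequality and Lemma \ref{lem_tensor},
\[
\frac p2\,n\int\big\|Q_x-\tfrac\gamma dI\big\|^2d\mu(x)\le\frac p2\sum_{j\ge1}\frac{\beta_j}{j(2j+1)}\|M_{2j+2}\|^2\le\frac23G,
\]
because $\frac{j+1}{j(2j+1)}\le\frac23$. Together with \eqref{lewisdet} and \eqref{cf} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_moment}]
By passing to Lewis position, \eqref{moment} implies
\begin{equation}\label{DL}
\Delta(\mu)\ge\Lambda(\mu)^n\qquad\text{for every measure $\mu$ on $\R^n$,\quad $2\le p\le4$.}
\end{equation}
For $p=2$, \eqref{moment} is an identity by the Cauchy--Binet formula. Let $2<p\le4$. Statement \eqref{DL} is trivial in dimension one; assume it in dimension $d=n-1$. For isotropic $\mu$, formula \eqref{proj}, Jensen's inequality and Lemma \ref{lem_step} give
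\[\Delta(\mu)=\gamma^{-d}\int\Delta(P_x\mu)\,d\mu(x)\ge\int\Big(\frac{\Lambda(P_x\mu)}\gamma\Big)^dd\mu(x)\ge\Big(1+\frac G{3\gamma}\Big)^d .\]
This proves \eqref{moment}, hence \eqref{DL}, in dimension $n$.

Equality forces $G=0$. If $p<4$, then \eqref{gain} shows that all even moments of $\mu$ and $\sigma$ agree, so $\mu=\sigma$. If $p=4$ it shows that $M_4=0$. This condition is also sufficient, since $D_n^4$ is a quartic form in each variable.

Finally, $\lambda_4\rho_4<0$ for $p<2$ and $\lambda_6\rho_6<0$ for $p>4$. In these ranges \eqref{second} gives counterexamples.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_centroid}]
Recall that $h_{\Gamma_pL}(\xi)^p$ is a constant multiple of $\vol(L)^{-1}\int_L|\langle x,\xi\rangle|^pdx$, normalized by $\Gamma_p\ball=\ball$. For $A\in\SL$, the inequalities of Jensen and Urysohn give
\[\int_L|Ax|^pdx=C_{n,p}\vol(L)\int h_{A\Gamma_pL}^p\,d\sigma\ge C_{n,p}\vol(L)\Big(\frac{\vol(\Gamma_pL)}{\omega_n}\Big)^{\frac pn}.\]
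Now apply \eqref{DL} to Lebesgue measure on $L$. For $L=\ball$ the resulting inequality is an equality, which identifies the constant.
\end{proof}

\section{The Dual Random Simplex Inequality}\label{sec_dual}

For $p<2$ inequality \eqref{DL} is false, and we work with $\cV$ instead of $\Lambda$.

\begin{proposition}\label{prop_low}
Let $n\le3$ and $1<p<2$. Then $\Delta(\mu)\ge\cV(\mu)^n$ for every measure $\mu$. Equality holds only if $\mu$ is a multiple of $S_{p,E}$ for a symmetric ellipsoid $E$.
\end{proposition}

The proof needs three lemmas. In all of them $1<p<2$ and $q=p-1$.

\begin{lemma}\label{lem_min}
The quotient $\Delta(\mu)/\cV(\mu)^n$ attains its minimum. If a minimizer $\mu$ is a multiple of $S_{p,K}$ with $K$ symmetric, then
\[\Delta(\mu,\ldots,\mu,\delta_u)=\frac{\Delta(\mu)}{\int h_K^p\,d\mu}\,h_K(u)^p\qquad\text{for all }u\in S^{n-1}.\]
\end{lemma}

\begin{proof}
By invariance it suffices to minimize over even isotropic probability measures. They form a weakly compact set on which $\Delta$ is continuous, $\cV$ is upper semicontinuous, and both are positive. So the minimum $C$ is attained.

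Let $\mu$ be a minimizer, and define a symmetric convex body $N$ by $h_N(u)^p=\Delta(\mu,\ldots,\mu,\delta_u)$. Put $\nu=S_{p,N}$ and $a=(\vol(N)/\omega_n)^{p/n}$. By the equality case of \eqref{Vbody} and Lemma \ref{lem_af},
\[a\,\cV(\nu)=\int h_N^p\,d\nu=\Delta(\mu,\ldots,\mu,\nu)\ge C\,\cV(\mu)^{n-1}\cV(\nu).\]
Therefore
\[C\,\cV(\mu)^n=\Delta(\mu)=\int h_N^p\,d\mu\ge a\,\cV(\mu)\ge C\,\cV(\mu)^n.\]
So $N$ attains the infimum defining $\cV(\mu)$, and it is a dilate of $K$. Integration against $\mu$ determines the factor.
\end{proof}

For $0\le t\le1$ write $c=c(t)=\sqrt{1-t^2}$ and $\chi=p\,c^{p-2}-(n+p)c^p$. For a function $r$ on $[0,1]$ and $b>0$ define
\[J_b(r)=\int_0^1\big(p\,d\,b^qc^q\,r^{d-1}+q\,b^p\chi\,r^d\big)\,dt .\]
An integration by parts gives $\int_0^1\chi c^d=-d\int_0^1c^{q+d-1}$, so $J_1(c)=d\int_0^1c^{q+d-1}$.

\begin{lemma}\label{lem_sec}
Let $K$ be a symmetric convex body whose John ellipsoid is $\ball$, and let $\mu=S_{p,K}/(n\omega_n)$. There is $u\in S^{n-1}$ with $h_K(u)=1$ that has the following properties. The function $r$ defined on $[0,1]$ by $\omega_d\,r(t)^d=\vol_d(K\cap(u^\perp+tu))$ is concave and non-increasing, and
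\begin{equation}\label{constraint}
r\ge c,\qquad\int_0^1\Big(t^2r^d-\frac{r^{d+2}}{d+2}\Big)dt\ge0 .
\end{equation}
Moreover $\cV(P_u\mu)\ge\gamma\,J_b(r)/J_1(c)$ for every $b>0$.
\end{lemma}

\begin{proof}
By John's theorem the contact points of $K$ and $\ball$ carry an isotropic probability measure. Averaging over it, we find a contact point $u$ with
\[0\le\int_K\big(n\langle y,u\rangle^2-|y|^2\big)dy=\int_K\big(d\,\langle y,u\rangle^2-|P_uy|^2\big)dy .\]
Let $K_t=K\cap(u^\perp+tu)$. Centered balls minimize the moment of inertia, so $\int_{K_t}|P_uy|^2\ge\frac d{d+2}\omega_dr(t)^{d+2}$. This gives the integral inequality in \eqref{constraint}. The other properties of $r$ follow from Brunn's theorem, the symmetry of $K$ and $\ball\subset K$.

Let $M\subset u^\perp$ be a symmetric convex body of $d$-dimensional volume $\omega_d$. For $y\in\partial K$ let $\eta$ be the outer unit normal and $t=\langle y,u\rangle$. Young's inequality gives
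\[h_M(\eta)^p\langle y,\eta\rangle^{1-p}\ge p\,(bc)^qh_M(\eta)-q\,(bc)^p\langle y,\eta\rangle .\]
The integral of the left-hand side over $\partial K$ is $\int h_M^p\,dS_{p,K}$. By the coarea formula and Minkowski's first inequality in each section,
\[\int_{\partial K}c^qh_M(\eta)=\int_{-1}^1c^q\int_{\partial K_t}h_M\Big(\frac{P_u\eta}{|P_u\eta|}\Big)\,dt\ge2d\,\omega_d\int_0^1c^qr^{d-1}dt .\]
The field $c^py$ is continuous on $K$ and has integrable divergence $-\chi$. Hence
\[\int_{\partial K}c^p\langle y,\eta\rangle=-2\omega_d\int_0^1\chi\,r^d\,dt.\]
Thus $\cV(P_u\mu)\ge\frac{2\omega_d}{n\omega_n}J_b(r)$. When $K$ and $M$ are unit balls and $b=1$, all these estimates are equalities. This shows that $\gamma=\frac{2\omega_d}{n\omega_n}J_1(c)$.
\end{proof}

\begin{lemma}\label{lem_1d}
Let $n\in\{2,3\}$. Let $r$ be concave and non-increasing on $[0,1]$ and satisfy \eqref{constraint}. Suppose that $V:=\int_0^1r^d/\int_0^1c^d>1$. Then $J_b(r)>V^{1-p/d}J_1(c)$, where $b=1/V$ if $n=2$ and $b=1$ if $n=3$.
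\end{lemma}

\begin{proof}
Note that the integral in \eqref{constraint} vanishes for $r=c$.

\smallskip
\emph{The case $n=2$.} By \eqref{constraint},
\[\int t^2(r-c)\ge\frac13\int(r^3-c^3)\ge\int(1-t^2)(r-c).\]
So the mean of $t^2$ with respect to $(r-c)\,dt$ is at least $\frac12$. This measure has mass $\frac\pi4(V-1)$. As a function of $t^2$, $\chi$ is increasing and convex, and its value at $t^2=\frac12$ is $-(2-p)2^{-p/2}>-1$. Put $j=J_1(c)=\int c^q\ge\frac\pi4$. Jensen's inequality gives
\[\int\chi r=-j+\int\chi(r-c)>-j-\tfrac\pi4(V-1)\ge-jV.\]
Hence $J_{1/V}(r)=V^{-q}\big(pj+\frac qV\int\chi r\big)>V^{-q}j$.

\smallskip
\emph{The case $n=3$.} For $0\le t<1$ put
\[T=\sqrt{r^2-c^2},\quad z=\sqrt{\frac{r^2+c^2}2},\quad m=\frac{z^2}2-t^2,\quad v(t)=1+\frac32\int_0^tT^2 .\]
Then $z\ge c$ and $v(1)=V$, and \eqref{constraint} says that $\int T^2m\le0$. Let $Y=1/z$ if $c\ge\frac13$, and $Y=\min\{1/z,7/4\}$ if $c<\frac13$. We need two pointwise inequalities.

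\begin{claim}\label{cl1}
$Y+\frac m2>\frac{3\pi}8\,v^{-1/2}$.
\end{claim}

\begin{claim}\label{cl2}
$p\,c^qY+q\chi\ge(1-q)Y-2qm$.
\end{claim}

Assume them for the moment. Since $2/(r+c)\ge1/z\ge Y$ and $\int T^2m\le0$,
\begin{align*}
J_1(r)-J_1(c)&=\int T^2\Big(\frac{2p\,c^q}{r+c}+q\chi\Big)\ge(1-q)\int T^2\Big(Y+\frac m2\Big)\\
&>(1-q)\frac{3\pi}8\int T^2v^{-p/2}=\frac\pi2\big(V^{1-p/2}-1\big).
\end{align*}
This is enough, because $J_1(c)=2\int c^p\le\frac\pi2$.

\smallskip
\emph{Proof of Claim \ref{cl1}.} If $Y=\frac74$, the left-hand side is at least $\frac54>\frac{3\pi}8$. Otherwise it equals
\[\ell=\frac1z+\frac{z^2}4-\frac{t^2}2=\frac1z+\frac{3z^2}4-\frac12-\frac{T^2}4=\frac1z+\frac{5z^2}4-\frac12-\frac{r^2}2 .\]
Since $\min_{z>0}(1/z+az^2)=\frac32(2a)^{1/3}$, we obtain
\[\ell\ge\max\{1.1905-t^2/2,\ \ 1.217-T^2/4,\ \ 1.5358-r^2/2\}>0 .\]
Suppose that the claim fails. Then $\ell<1.1781$ and $\ell^2v<1.388$. Define $\tau>0$ by $\ell=1.217-\tau^2/4$. The bounds above give
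\begin{equation}\label{tau}
T\ge\tau,\qquad t^2\ge\tfrac12\tau^2-0.053,\qquad r\ge0.845,\qquad0.155\le\tau^2\le2.106 .
\end{equation}
We show that
\begin{equation}\label{vbound}
v\ge0.993+\tfrac12\tau^3\ \text{ if }\tau\le1,\qquad v\ge\tfrac32\tau^2-0.007\ \text{ if }\tau>1 .
\end{equation}

Suppose first that $r=r(t)\le1$, so that $\tau\le T\le t<1$. The point
\[(t_1,r_1)=\frac{(t-Tr,\ r+Tt)}{1+T^2}\]
lies on the unit circle, $t_1\ge0$, and $(t,r)=(t_1,r_1)+T(r_1,-t_1)$. By concavity, the graph of $r$ over $[t_1,t]$ lies above the tangent segment from $(t_1,r_1)$ to $(t,r)$. Hence $T(t_1+sr_1)\ge s$ for $0\le s\le T(t)$, and $v\ge1+\frac12r_1T^3$. Since $0\le Tt_1=r_1-r\le1-r$,
\[(1-r_1)T^3=\frac{t_1^2T^3}{1+r_1}\le\frac{(1-r)^2}{1+r}<0.014 .\]
This gives \eqref{vbound}.

Suppose now that $r(t)>1$, so that $T>t$. As $r$ is non-increasing,
\[v\ge1+\tfrac32T^2t-t^3.\]
If $t\ge\tau$, this is at least $1+\frac12\tau^3$. If $t<\tau$, then $s=t/\tau\in[0.39,1]$ by \eqref{tau}. On that interval $\frac32s-s^3\ge\frac12$, so again $v\ge1+\frac12\tau^3$. Finally, $1-t^3\ge3t^2(1-t)+(1-t)^2$, and \eqref{tau} yields
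\[v\ge\tfrac32\tau^2-0.159(1-t)+(1-t)^2\ge\tfrac32\tau^2-0.007 .\]
This completes the proof of \eqref{vbound}.

If $\tau\le1$, then $\ell^2v\ge g(\tau):=(1.217-\tau^2/4)^2(0.993+\tau^3/2)$. The derivative $g'$ has the sign of the concave function $1.8255\,\tau-0.875\,\tau^3-0.993$, which is negative at $0.73$ and positive at $0.735$. So the minimum of $g$ on $[0,1]$ is attained at $1$ or in $[0.73,0.735]$. We have $g(1)>1.396$, and on the latter interval
\[g\ge(1.217-0.735^2/4)^2(0.993+0.73^3/2)>1.389 .\]
If $\tau>1$, then $\ell^2v\ge(1.217-\tau^2/4)^2(\frac32\tau^2-0.007)$. This is a log-concave function of $\tau^2\in[1,2.106]$, and it exceeds $1.396$ at both endpoints. In both cases we contradict $\ell^2v<1.388$.

\smallskip
\emph{Proof of Claim \ref{cl2}.} Put $x=1/c$ and
\begin{gather*}
Z=(1-q)Y-2qm,\qquad\theta=\frac{x^q-1}q\ge0,\\
W_0=2Y+2m+x-4c,\qquad W_1=W_0+x-c,\qquad W=(1-q)W_0+qW_1 .
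\end{gather*}
A direct computation gives $p\,c^qY+q\chi=c^q(Z+qW)$. So the claim is equivalent to $W\ge\theta Z$.

Recall that $2m=z^2+2c^2-2\ge3c^2-2$. If $c\ge\frac13$, then $2Y+z^2\ge3$ and $W_0\ge2(1-c)^2$. If $c<\frac13$, then
\begin{equation}\label{pole}
W_0-2Y\ge x-2-4c+3c^2=x(1-3c)(1+c-c^2)\ge0 .
\end{equation}
So $W\ge W_0\ge0$ in both cases, and we may assume $Z>0$. In both cases we also have
\begin{equation}\label{W1}
W_1+2m(x-1)=x\,(2cY+z^2-3c^2)\ge0,
\end{equation}
since $2c/z+z^2\ge3c^{2/3}$ and $\frac72c\ge3c^2$. The function $q\mapsto\theta=\int_0^{\log x}e^{qs}ds$ is convex, so
\[\theta\le(1-q)\log x+q(x-1)\le x-1 .\]

Let $c\ge\frac13$. Then $0\le3-x\le2$. Using $1/z\ge(3-z^2)/2$ and then $z\ge c$, we get
\[W_0-(x-1)Y=\frac{3-x}z+z^2+2c^2-2+x-4c\ge\frac{(1-c)^2(3c-1)}{2c}\ge0 .\]
Together with \eqref{W1} this gives $W\ge(x-1)Z\ge\theta Z$.

Let $c<\frac13$, and write $W=(1-q)^2W_0+q(1-q)(W_0+W_1)+q^2W_1$. The inequality $W\ge((1-q)\log x+q(x-1))Z$ follows from \eqref{W1} once we know that
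\[W_0\ge Y\log x\qquad\text{and}\qquad W_0+W_1\ge(x-1)Y-2m\log x .\]
The first of these is immediate from \eqref{pole} if $\log x\le2$. If $\log x>2$, then $x\ge7(\log x-1)$, so \eqref{pole} gives $W_0-2Y\ge x-3\ge\frac74(\log x-2)$, which suffices. For the second, the difference of the two sides is
\begin{align*}
(5-x)Y+3x-9c+2m(2+\log x)&\ge\tfrac74(3-x)+3x-9c(1-c)-4-2\log x\\
&\ge\tfrac14(x-3)\ge0 .
\end{align*}
Here we used $0<Y\le\frac74$, $2\le2\log x\le x$ and $9c(1-c)\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_low}]
The case $n=1$ is trivial. Let $n\in\{2,3\}$ and assume the inequality in dimension $d$. Let $\mu$ be any minimizer of $\Delta/\cV^n$. Comparison with $\sigma$ shows that $\Delta(\mu)\le\cV(\mu)^n$. After a linear map and a rescaling, $\mu=S_{p,K}/(n\omega_n)$, where $K$ is symmetric with John ellipsoid $\ball$. Put $V=\vol(K)/\omega_n\ge1$. Then $\int h_K^p\,d\mu=V$ and $\cV(\mu)^n=V^{n-p}$.

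Suppose that $V>1$ and take $u$ from Lemma \ref{lem_sec}. By Lemma \ref{lem_min}, formula \eqref{proj}, the induction hypothesis, and Lemmas \ref{lem_sec} and \ref{lem_1d},
\[\Delta(\mu)=V\gamma^{-d}\Delta(P_u\mu)\ge V\Big(\frac{\cV(P_u\mu)}\gamma\Big)^d>V\cdot V^{d-p}=\cV(\mu)^n,\]
a contradiction. So $K=\ball$. Thus the minimum is $1$, and every minimizer comes from an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dual}]
Consider first a single body $L$ and $\mu=S_{p,L}$. We have $\Delta(\mu)\ge\cV(\mu)^n$, by Proposition \ref{prop_low} if $p<2$, and by \eqref{DL} and $\Lambda\ge\cV$ if $p\ge2$. Together with \eqref{Vbody} this is \eqref{dual}. If equality holds, the infimum defining $\cV(\mu)$ is attained at a symmetric ellipsoid $E$. For $p<2$ this follows from Proposition \ref{prop_low}, and for $p\ge2$ from $\Lambda(\mu)=\cV(\mu)$. Then $L$ and $E$ give equality in \eqref{mink}, so $L$ is a dilate of $E$.

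For different bodies and $p\le2$, the inequality now follows from Lemma \ref{lem_af}. In case of equality each $L_i$ is a symmetric ellipsoid, so $S_{p,L_i}$ is identified with a multiple of Lebesgue measure on the polar ellipsoid $L_i^\circ$. Equality in \eqref{dual} then means equality in \eqref{rsi} for the $L_i^\circ$, and these are therefore homothetic. Conversely, homothetic symmetric ellipsoids give equality by affine invariance.
\end{proof}

\section{Functional Inequalities}\label{sec_fun}

\begin{proof}[Proof of Corollary \ref{cor_sob}]
We have $\tI(l_1,\ldots,l_n)=\alpha_{n,p}\Delta(\mu_{l_1},\ldots,\mu_{l_n})$. The inequality follows as in the last proof, with \eqref{Vfun} in place of \eqref{Vbody}. In case of equality, each $\cV(\mu_{l_i})$ is attained at an ellipsoid. So, for some $A_i\in\SL$, the function $l_i\circ A_i$ is extremal for the Euclidean Sobolev inequality. These extremals are the functions in the statement with $A=I$, see \cite{CNV}. Each $\mu_{l_i}$ is then a multiple of Lebesgue measure on an ellipsoid, and the equality case of \eqref{rsi} shows that these ellipsoids are homothetic. The converse follows from affine invariance.
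\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
Both energies are invariant under $\SL$ and homogeneous in $f$. So we may assume that $\mu=\mu_f$ is an even isotropic probability measure on the sphere with $\Lambda(\mu)=1$. Put $H(\xi)=\kappa^{-1}\int|\langle x,\xi\rangle|^pd\mu(x)$. Then $\int H\,d\sigma=1$ and
\[\cD(f)^{np}=\Delta(\mu),\qquad\cE(f)^{-np}=\Big(\int H^{-\frac np}\,d\sigma\Big)^p .\]
Jensen's inequality gives $\cE(f)\le1$, so (b) follows from Theorem \ref{thm_moment}.

If $p>2$, then $\lambda_4\rho_4>0$, and \eqref{second} gives an isotropic $\mu$ with $\Delta(\mu)>1$. Let $K$ be symmetric with $S_{p,K}$ proportional to $\mu$. A multiple $f$ of $(1-\|x\|_K)_+$ has $\mu_f=\mu$, and hence $\cD(f)>1\ge\cE(f)$. The strict inequality persists for sufficiently close mollifications of $f$.

It remains to prove (a). Let $\mu_k$ be the harmonic component of $\mu$ of degree $k$. Isotropy means that $\mu_2=0$. For $p\le2$ we have $\lambda_k\rho_k\le0$ for all even $k\ge2$. The continuous kernel in \eqref{twopoint} therefore has a uniformly convergent harmonic expansion, and
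\[\Delta(\mu,\mu,\sigma,\ldots,\sigma)=1-F,\qquad F=\sum_{k\ge4}|\lambda_k\rho_k|\,\|\mu_k\|_{L^2(\sigma)}^2 .\]
It follows that $\Delta(\mu)\le(1-F)^{n-1}$. For $n=2$ this is an identity, and for $n=3$ it follows from Lemma \ref{lem_af} and $\Delta(\mu,\sigma,\sigma)=1$.

By \eqref{mult} the ratio $|\lambda_k/\rho_k|$ is non-increasing for $k\ge4$. Hence
\[\int(H-1)^2d\sigma=\sum_{k\ge4}\lambda_k^2\|\mu_k\|_{L^2(\sigma)}^2\le\frac{p(2-p)(n^2-1)}{3(n+p)(n+p+2)}\,F .\]
The right-hand side is at most $F/15$ for $n=2$, and at most $F/9$ for $n=3$. Since $|\langle x,\xi\rangle|^p\ge\langle x,\xi\rangle^2$, we have $H\ge1/(n\kappa)\ge\frac23$. Therefore
\begin{align*}
H^{-2}-1+2(H-1)&=\frac{2H+1}{H^2}(H-1)^2\le\frac{21}4(H-1)^2,\\
H^{-3}-1+3(H-1)&=\frac{3H^2+2H+1}{H^3}(H-1)^2\le\frac{99}8(H-1)^2 .
\end{align*}
In both dimensions we obtain $\int H^{-n}d\sigma\le1+(n-1)F$. By Jensen's inequality,
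\[\Big(\frac{\cD(f)}{\cE(f)}\Big)^{np}\le\Delta(\mu)\int H^{-n}d\sigma\le(1-F)^{n-1}\big(1+(n-1)F\big)\le1 .\qedhere\]
\end{proof}

\section{Open problems}\label{sec_open}

We have not proved \eqref{dual} when $n\ge4$ and $1<p<2$, when $p>4$, or when $p>2$ and the bodies are different. Theorem \ref{thm_moment} shows that in the first two cases $\Lambda$ cannot serve as an intermediate quantity. The first case would follow from a positive answer to the next question.

\begin{problem}\label{prob_mono}
Let $1<p<2$, and let $X_1,\ldots,X_n$ be independent copies of a random vector in $\R^n$ with finite $p$-th moment. Is it true that
\[\Big(\frac{\mathbb E\,D_n(X_1,\ldots,X_n)^p}{\alpha_{n,p}}\Big)^{\frac1p}\ge\frac{\mathbb E\,D_n(X_1,\ldots,X_n)}{\alpha_{n,1}}\ ?\]
\end{problem}

Indeed, take $X=\xi/h_L(\xi)$, where $\xi$ has law $h_LS_L/(n\vol(L))$. By Petty's inequality \cite{CFLXX,OAI} the right-hand side is at least $\omega_n/\vol(L)$. The resulting bound for the left-hand side is \eqref{dual} for equal bodies, and Lemma \ref{lem_af} then gives the general case.

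By Theorem \ref{thm_comp}, what is left of the second problem of \cite{Had} is the following inequality of Blaschke--Santal\'o type.

\begin{problem}
Is $\cE(f)\ge\cD(f)$ when $n\ge4$ and $1<p<2$?
\end{problem}

\end{document}
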